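# The modulus of an equipotential annulus: the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be an invariant component of degree $k$ of the filled Julia set of a polynomial of degree $d>k>1$. Let $U^*$ be the critical equipotential disk around $K$, of level $\varepsilon$. Blokh, Oversteegen and Timorin state that $\operatorname{mod}(U^*\setminus K)$ is comparable to $\varepsilon$ when the combinatorics is fixed. We show that their upper bound is false and that the correct exponent is $\delta=\log k/\log d$. We prove an explicit optimal upper bound of order $\varepsilon^\delta$ and a lower bound that matches it up to a power of $\log(1/\varepsilon)$. We also give a version with constants depending only on $d$, and an asymptotic formula at every renormalizable limit.

## 1. Introduction

Let $f$ be a monic polynomial of degree $d$, with filled Julia set $K_f$, Green function $g$ and harmonic measure $\mu=\frac1{2\pi}\Delta g$. Put $G=\max\{g(c):f'(c)=0\}$.

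Let $K$ be an invariant component of $K_f$ on which $f$ has degree $k$, where $1<k<d$. Let $U^*\supset K$ be the equipotential disk that has a critical point on its boundary and none in $U^*\setminus K$. Let $\varepsilon\le G$ be the value of $g$ on $\partial U^*$, and define the integer $m$ by $d^m\varepsilon\le G<d^{m+1}\varepsilon$. Write
$$
M=\operatorname{mod}(U^*\setminus K),\qquad \delta=\frac{\log k}{\log d},\qquad \kappa=\frac{d-1}{k-1},\qquad \ell(s)=\log\Big(4\coth\frac s2\Big).
$$
Moduli are normalized by $\operatorname{mod}\{1<|z|<R\}=\frac1{2\pi}\log R$. Note that $\ell(s)\le\log(4+8/s)$.

### Previous results

DeMarco and McMullen [DM, Theorem 4.4] proved bounds which, as explained in [BOT], take the form $C\varepsilon\le M\le C\varepsilon+C'$. These describe $M$ for large $\varepsilon$, but the upper bound gives no decay as $\varepsilon\to0$.

Blokh, Oversteegen and Timorin [BOT] study that decay. They show that the set of angles of rays to $K$ has Hausdorff dimension $\delta$; the upper estimate for the dimension is due to Petersen and Zakeri [PZ]. Their main result (Theorems 1.5.1 and 1.5.2) states that
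$$
\underline C(d,k,m)\,\varepsilon\le M\le \overline C(d,k,m)\,\varepsilon, \tag{1}
$$
and in particular that $\varepsilon/5<M<147\varepsilon$ for cubics. Other upper bounds for polynomial-like moduli [BOT2, BLOT] are expressed through data other than $\varepsilon$.

As far as I know, the best previous lower bound is linear in $\varepsilon$. **The upper bound in (1) is false**, as Theorem A shows. Section 8 gives an independent elementary counterexample and locates the error.

### New results

**Theorem A.** *For all $f$ and $K$ as above,*
$$
\frac1{2\pi\kappa}\left(\frac{\pi^2}{2k\,\ell(d\varepsilon)}\right)^{1-\delta}\varepsilon^{\delta}
\;\le\; M\;\le\;
\frac{\kappa}{2\pi}\,(G+\log4)^{1-\delta}\,\varepsilon^{\delta}. \tag{2}
$$
*If $K$ is the filled Julia set of a polynomial-like restriction $f:V'\to V$ with $\operatorname{mod}(V'\setminus K)\ge\rho>0$, then also*
$$
M\ge \frac1{2\pi\kappa}\big(2\pi(d-k)\rho\big)^{1-\delta}\varepsilon^\delta. \tag{3}
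$$

Thus $\log M/\log\varepsilon\to\delta$ as $\varepsilon\to0$ with $G$ bounded, for instance with $m$ fixed. So the Hausdorff dimension of the set of rays is the decay exponent of the modulus. For cubics, (2) reads
$$
\frac1{4\pi}\Big(\frac{\pi^2}{4\ell(3\varepsilon)}\Big)^{1-\delta}\varepsilon^\delta\le M\le\frac1\pi(\varepsilon+\log4)^{1-\delta}\varepsilon^\delta,\qquad\delta=\log_32 .
$$

For every pair $(d,k)$ the upper bound in (2) is optimal in two senses (Section 8). Its order is attained as $\varepsilon\to0$, and the constant $\kappa/2\pi$ cannot be decreased.

The next theorem needs no control of $m$ or $G$.

**Theorem B.** *Let $x=\varepsilon/\mu(U^*)$. Then $M\ge x/2\pi$. If $x\ge1$, then $M\le d^2x$. If $x<1$, let $N$ be the least positive integer with $x\cdot\deg(f^N|_{U^*})\ge1$. Then*
$$
c_d\,N^{\delta-1}k^{-N}\le M\le d^3k^{-N}\le d^3x^\delta ,
$$
*where $c_d>0$ depends only on $d$. In particular, along any sequence of polynomials of degree $d$, we have $M\to0$ if and only if $x\to0$, and $M\to\infty$ if and only if $x\to\infty$.*

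A polynomial-like restriction persists under small perturbations of the polynomial, after a slight shrinking of its domains. We call the filled Julia set of the perturbed restriction the *continuation* of the original one.

**Theorem C.** *Let $f_0$ be monic of degree $d$ with connected Julia set. Let $K_0$ be the connected filled Julia set of a polynomial-like restriction of $f_0$ of degree $k$, where $1<k<d$. There is a continuous function $\Phi:(0,\infty)\to(0,\infty)$ with $\Phi(d\cdot t)=\Phi(t)$ and the following property. If $f_j\to f_0$ and the continuation $K_j$ of $K_0$ is a component of $K_{f_j}$, then the corresponding levels and moduli satisfy $\varepsilon_j\to0$ and*
$$
M_j=(1+o(1))\,\Phi(\varepsilon_j)\,\varepsilon_j^{\delta}.
$$

I do not know whether the logarithm in the lower bound of (2) can always be removed. By (3), it can matter only when the moduli of all polynomial-like restrictions around $K$ tend to zero.

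## 2. Preliminaries

For Theorem C we need a slightly wider setting. In all lemmas and propositions except Lemma 3, $K$ is any connected filled Julia set of a polynomial-like restriction of $f$ of degree $k$, with $1<k<d$. It need not be a component of $K_f$.

By [DH], $K$ is a nondegenerate full continuum with $f(K)=K$. Counted with multiplicity, it contains $k-1$ critical points and $k$ preimages of each of its points. The set
$$K'=f^{-1}(K)\setminus K$$
is compact.

For $t>0$ let $U_t$ be the component of $\{g<t\}$ containing $K$. It is bounded and simply connected, and $f:U_t\to U_{dt}$ is proper, of degree between $k$ and $d$. Here and below, $dt$ means $d\cdot t$. In the setting of the introduction, $U^*=U_\varepsilon$ and $\deg(f|_{U_\varepsilon})=k$. Put
$$
M(t)=\operatorname{mod}(U_t\setminus K),\qquad C(t)=1/M(t),\qquad x(t)=t/\mu(U_t).
$$
From $f^*\mu=d\cdot\mu$ we get $d\cdot\mu(U_t)=\deg(f|_{U_t})\,\mu(U_{dt})$, that is,
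$$
x(dt)=\deg(f|_{U_t})\,x(t). \tag{4}
$$

We use the following standard facts from potential theory.

**Capacity.** Let $\mathcal E(u,v)=\int\nabla u\cdot\nabla v$ and $\mathcal E(u)=\mathcal E(u,u)$. For an open set $W\supset K$, a *test function* for $(K,W)$ is a Lipschitz function $\chi:\mathbb C\to[0,1]$ with compact support in $W$ that equals $1$ near $K$. The capacity $\operatorname{Cap}(K,W)$ is the infimum of $\mathcal E(\chi)$. Taking minima of test functions gives
$$\operatorname{Cap}(K,W_1\cap W_2)\le \operatorname{Cap}(K,W_1)+\operatorname{Cap}(K,W_2).$$
If $W$ is a simply connected domain, then $\operatorname{Cap}(K,W)=1/\operatorname{mod}(W\setminus K)$.

**Green's identity.** Let $\mathcal D_t$ be the space of continuous functions in $W^{1,2}(\mathbb C)$ that vanish outside $U_t$. If $v\in\mathcal D_t$ and $-\Delta v$ is a finite measure $\tau$ in $U_t$, then
$$
\mathcal E(v,\psi)=\int\psi\,\mathrm d\tau\qquad\text{for all }\psi\in\mathcal D_t . \tag{5}
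$$
Indeed, truncation and mollification approximate $\psi$ by functions in $C_c^\infty(U_t)$, both uniformly and in $W^{1,2}$.

**The potential.** Let $u_t\in\mathcal D_t$ equal $1$ on $K$ and be harmonic in $U_t\setminus K$. Then $0\le u_t\le 1$ and $\mathcal E(u_t)=C(t)$. The function $u_t$ minimizes $\mathcal E$ among functions in $\mathcal D_t$ that equal $1$ on $K$. In $U_t$, the distribution $\sigma_t=-\Delta u_t$ is a positive measure on $K$ of mass $C(t)$.

**Lemma 1.** *The function $\psi_t=(t-g)\mathbf 1_{U_t}$ lies in $\mathcal D_t$, and $\mathcal E(\psi_t)=2\pi t\,\mu(U_t)$. Consequently $M(t)\ge x(t)/2\pi\ge t/2\pi$.*

*Proof.* A continuous subharmonic function is locally in $W^{1,2}$, and $g=t$ on $\partial U_t$. So $\psi_t\in\mathcal D_t$. In $U_t$ we have $-\Delta\psi_t=2\pi\mu$, and $g=0$ on the support of $\mu$. Now (5) gives the energy. Since $\psi_t/t=1$ on $K$, we get $C(t)\le2\pi\mu(U_t)/t$. ∎

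## 3. A two-sided recursion

Put $\Lambda=\operatorname{Cap}(K,\mathbb C\setminus K')$. The key point is that, up to an error of at most $\Lambda$, pulling back multiplies the capacity by $k$, whatever the degree of $f$ on $U_t$ is.

**Lemma 2.** *For every $t>0$,*
$$k\,C(dt)\le C(t)\le k\,C(dt)+\Lambda .$$
*Hence, for all $n\ge0$,*
$$
k^nC(d^nt)\le C(t)\le k^n\Big(C(d^nt)+\frac\Lambda{k-1}\Big). \tag{6}
$$

The left inequality is a case of Martio's capacity inequality [Ma]. The right one uses the localization identity familiar from Caccioppoli estimates and the IMS formula.

*Proof.* Let $v=(u_{dt}\circ f)\mathbf 1_{U_t}$. Then $v\in\mathcal D_t$, $0\le v\le1$, and $v=1$ on $K$. In $U_t$ the measure $\tau=-\Delta v$ equals $f^*\sigma_{dt}$. It is positive, it is carried by $K\cup K'$, and $\tau(K)=k\,C(dt)$. Applying (5) twice,
$$
C(t)=\int v\,\mathrm d\sigma_t=\mathcal E(u_t,v)=\int u_t\,\mathrm d\tau\ge\tau(K)=k\,C(dt).
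$$

Now let $\chi$ be a test function for $(K,\mathbb C\setminus K')$. Then $\chi v\in\mathcal D_t$ equals $1$ on $K$, and
$$
|\nabla(\chi v)|^2=v^2|\nabla\chi|^2+\nabla v\cdot\nabla(\chi^2v).
$$
The function $\chi^2v$ equals $1$ on $K$ and $0$ on $K'$. So (5) gives
$$
C(t)\le\mathcal E(\chi v)\le\mathcal E(\chi)+\int\chi^2v\,\mathrm d\tau=\mathcal E(\chi)+k\,C(dt).
$$
Take the infimum over $\chi$. Iteration gives (6). ∎

## 4. The error term is at most logarithmic

**Lemma 3.** *Let $K$ be a component of $K_f$, with $\varepsilon$ as in the introduction. Let $W\supset K$ be a simply connected domain, and let*
$$\phi:W\setminus K\to\{1<|w|<e^H\},\qquad H\le\infty,$$
*be a conformal isomorphism with $|\phi|\to1$ at $K$. Let $s\in(0,H]$ be finite, and suppose that $D=K\cup\{|\phi|<e^s\}$ lies in $U_{d\varepsilon}$. Then*
$$
\Lambda\le k\Big(\frac{2\pi}H+\frac4\pi(d-k)\,\ell(s)\Big).
$$

*Proof.* At most $d-k$ critical values lie outside $K$. For each critical value $v\in W\setminus D$, remove from $W$ the slit
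$$\{z:\ \arg\phi(z)=\arg\phi(v),\ |\phi(z)|\ge e^s\}.$$
What remains is a simply connected domain $V\supset D$. The set $Z$ of critical values in $V$ is contained in $D$.

Let $D'\subset V'$ be the components of $f^{-1}(D)$ and $f^{-1}(V)$ that contain $K$. Since $K\subset D'\subset U_\varepsilon$, the map $f:D'\to D$ has degree $k$. The homomorphism $\pi_1(D\setminus Z)\to\pi_1(V\setminus Z)$ is onto. So the connected covering $V'\setminus f^{-1}(Z)\to V\setminus Z$ remains connected over $D\setminus Z$. Hence $f:V'\to V$ also has degree $k$, and therefore $V'\cap K'=\varnothing$.

If $\chi$ is a test function for $(K,V)$, then $(\chi\circ f)\mathbf 1_{V'}$ is a test function for $(K,\mathbb C\setminus K')$ with energy $k\,\mathcal E(\chi)$. Thus $\Lambda\le k\operatorname{Cap}(K,V)$.

In the coordinate $\phi$, the annulus $V\setminus K$ is the intersection of $\{1<|w|<e^H\}$ with at most $d-k$ rotated copies of the Grötzsch ring $\{|w|>1\}\setminus[e^s,\infty)$. The round annulus has capacity $2\pi/H$. The Grötzsch ring has capacity $2\pi/\gamma(e^{-s})$, where the Grötzsch function $\gamma$ satisfies [LV, Chapter II, §2]
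$$
\gamma(r)\,\gamma\Big(\frac{1-r}{1+r}\Big)=\frac{\pi^2}2,\qquad \gamma(r)<\log\frac4r .
$$
So its capacity is $\frac4\pi\gamma(\tanh\frac s2)<\frac4\pi\ell(s)$. Subadditivity of capacity finishes the proof. ∎

## 5. Proof of Theorem A

Put $L=G+\log4$, and note that $\kappa-1=(d-k)/(k-1)$. We write $\operatorname{cap}$ for logarithmic capacity; see [R] for its basic properties.

**Lemma 4.** *For all $t>0$, we have $2\pi M(t)\le t+(\kappa-1)L$.*

*Proof.* The set $\{g\le s\}$ has logarithmic capacity $e^s$, and it is connected for $s>G$. The diameter of a continuum is at most four times its capacity. Hence $\operatorname{diam}K_f\le e^L$.

Let $\nu$ be the equilibrium measure of $K$. Since $K$ is a continuum, $\int\log|z-w|\,\mathrm d\nu(w)=\log\operatorname{cap}K$ for every $z\in K$. The measure $f^*\nu$ has mass $k$ on $K$ and mass $d-k$ on $K'\subset K_f$. Since $f$ is monic, for $z\in K$ we have
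$$
\begin{aligned}
\log\operatorname{cap}K&=\int\log|f(z)-w|\,\mathrm d\nu(w)=\int\log|z-a|\,\mathrm d(f^*\nu)(a)\\
&\le\int_K\log|z-a|\,\mathrm d(f^*\nu)(a)+(d-k)L .
\end{aligned}
$$
Integrating against $\mathrm d\nu(z)$ gives $\log\operatorname{cap}K\le k\log\operatorname{cap}K+(d-k)L$. Thus
$$-\log\operatorname{cap}K\le(\kappa-1)L.$$

Let $E$ be the component of $\{g\le t\}$ containing $K$. It is a full continuum containing $U_t$, and $\operatorname{cap}E\le e^t$. For a large disk $B_R=\{|z|<R\}$, the Grötzsch inequality gives
$$M(t)+\operatorname{mod}(B_R\setminus E)\le\operatorname{mod}(B_R\setminus K).$$
For a nondegenerate full continuum $X$, we have $2\pi\operatorname{mod}(B_R\setminus X)=\log(R/\operatorname{cap}X)+o(1)$ as $R\to\infty$. Hence $2\pi M(t)\le t-\log\operatorname{cap}K$. ∎

**Proposition 5.** *Let $b>0$ satisfy $\Lambda\le2\pi(d-k)/b$. Then, for $0<t\le L$,*
$$
\frac1{2\pi\kappa}\,b^{1-\delta}t^\delta\le M(t)\le\frac\kappa{2\pi}\,L^{1-\delta}t^\delta .
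$$

*Proof.* We use the inequality
$$
y^{1-\delta}+(\kappa-1)y^{-\delta}\le\kappa\qquad(1\le y\le d). \tag{7}
$$
It holds because the left side is convex in $\log y$ and equals $\kappa$ at both endpoints, since $d^\delta=k$ and $d+\kappa-1=k\kappa$.

For the upper bound, choose $n\ge0$ with $s=d^nt\in[L,dL]$. Then $k^{-n}=(t/s)^\delta$. By (6), Lemma 4, and (7) with $y=s/L$,
$$
2\pi M(t)\le(t/s)^\delta\big(s+(\kappa-1)L\big)\le\kappa L^{1-\delta}t^\delta .
$$

If $t\ge b$, the lower bound follows from $M(t)\ge t/2\pi$. Otherwise choose $n\ge0$ with $s=d^nt\in[b/d,b]$. By (6), Lemma 1, and (7) with $y=b/s$,
$$
C(t)\le2\pi(s/t)^\delta\Big(\frac1s+\frac{\kappa-1}b\Big)\le2\pi\kappa\,b^{\delta-1}t^{-\delta}. \qquad ∎
$$

*Proof of Theorem A.* We apply Proposition 5 with $t=\varepsilon\le L$. This gives the upper bound in (2).

For the lower bound, apply Lemma 3 with $W=\mathbb C$, $H=\infty$ and $s=d\varepsilon$. Here $\log|\phi|$ is the Green function of $K$, which dominates $g$ because $K\subset K_f$. So the connected set $D$ lies in $U_{d\varepsilon}$, as required. We obtain
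$$\Lambda\le\frac4\pi k(d-k)\,\ell(d\varepsilon),$$
and may take $b=\pi^2/(2k\,\ell(d\varepsilon))$.

Under the hypothesis of (3), $V'$ misses $K'$. So $\Lambda\le1/\rho$, and we may take $b=2\pi(d-k)\rho$. ∎

## 6. Proof of Theorem B

We need a substitute for Lemma 4 that does not involve $G$.

**Lemma 6.** *If $x(t)\ge1$, then $M(t)\le d^2x(t)$.*

*Proof.* Let $T=dt$ and $h=M(T)\,u_T$. In $U_T$, the distribution $-\Delta h$ is a probability measure on $K$. The annulus $U_T\setminus K$ is conformally a flat cylinder of circumference $1$, with height function $h$. Put
$$
p=\min_{\overline{U_{t/d}}}h,\qquad q=\max_{\partial U_t}h .
$$

*Step 1.* The disk $\{h>q\}$ contains $K$ and misses $\partial U_t$, so it lies in $U_t$. By Lemma 2,
$$M(t)\ge M(T)-q\ge kM(t)-q.$$
Since $k\ge2$, this gives $M(t)\le q$.

*Step 2.* By (5), $2\pi\int h\,\mathrm d\mu=\mathcal E(h,\psi_T)=T$, because $\psi_T=T$ on $K$. With (4), this yields
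$$
p\le\frac{T}{2\pi\mu(U_{t/d})}=\frac{d^2x(t/d)}{2\pi}\le\frac{d^2x(t)}{4\pi}.
$$

*Step 3.* Suppose $p<y<q$. The sets $\overline{U_{t/d}}$ and $\mathbb C\setminus U_t$ are connected, and on each of them $h$ takes values on both sides of $y$. So the circle $\{h=y\}$ meets both sets. We have $\psi_t\ge t-t/d\ge 2t/3$ on the first, and $\psi_t=0$ on the second.

For almost every such $y$, the function $\psi_t$ is absolutely continuous on this circle, and its total variation there is at least $4t/3$. Apply the Cauchy–Schwarz inequality on each circle of the cylinder and integrate in $y$. By Lemma 1,
$$
(q-p)(4t/3)^2\le\mathcal E(\psi_t)=2\pi t\,\mu(U_t).
$$
Hence $q-p\le 9\pi/(8x(t))\le4$.

Together the three steps give $M(t)\le d^2x(t)/(4\pi)+4\le d^2x(t)$, since $d\ge3$. ∎

*Proof of Theorem B.* Lemmas 1 and 6 give the first two claims.

Suppose $x<1$, and put $T=d^N\varepsilon$. By (4), $x(d^n\varepsilon)=x\cdot\deg(f^n|_{U^*})$. Therefore $1\le x(T)<d$ and $d^Nx\ge1$. By (6) and Lemma 6,
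$$
M\le k^{-N}M(T)\le d^3k^{-N}\le d^3x^\delta .
$$

For the lower bound we use Lemma 3 with $W=U_T$ and $s=d^{1-N}$. Here $H=2\pi M(T)\ge1\ge s$ by Lemma 1. Since $g$ is subharmonic, the maximum principle gives $g\le(T/H)\log|\phi|$ on $U_T\setminus K$. So $g<Ts=d\varepsilon$ on $D$, and Lemma 3 applies. It yields
$$
\Lambda\le k\Big(2\pi+\frac4\pi(d-k)\log(12\,d^{N-1})\Big)\le A_dN,
$$
with $A_d$ depending only on $d$.

Choose $i$ with $d^i\le N<d^{i+1}$. Then $0\le i<N$ and $k^{-i}\le kN^{-\delta}$. By (4), $x(d^{N-i}\varepsilon)\ge d^{-i}\ge1/N$. Now (6) and Lemma 1 give
$$
C(\varepsilon)\le k^{N-i}(2\pi N+A_dN)\le d\,(2\pi+A_d)\,k^NN^{1-\delta}.
$$
The last assertion of the theorem follows from $x/2\pi\le M\le d^3\max(x,x^\delta)$. ∎

## 7. Proof of Theorem C

A subscript $j\ge0$ refers to the pair $(f_j,K_j)$. The Green functions $g_j$ converge uniformly to $g_0$ (see [BH]). In particular, $\varepsilon_j\le G_j\to0$.

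We use the usual semicontinuity of filled Julia sets. Every neighborhood of $K_0$ contains $K_j$ for large $j$, because escaping is an open condition. Every point of $\partial K_0$ is a limit of points of $K_j$, because repelling cycles persist and are dense in $\partial K_0$.

*Step 1: $M_0(\cdot)$ is continuous, and $M_j(t)\to M_0(t)$ locally uniformly in $t>0$.*

By semicontinuity, $\widehat{\mathbb C}\setminus K_j\to\widehat{\mathbb C}\setminus K_0$ in the sense of Carathéodory. So the normalized exterior Riemann maps of $K_j$ converge locally uniformly on $\mathbb C\setminus K_0$. The modulus of the annulus between the unit circle and a surrounding Jordan curve is continuous under uniform convergence of the curve. Hence
$$\operatorname{mod}(B\setminus K_j)\to\operatorname{mod}(B\setminus K_0)$$
for every fixed Jordan domain $B\supset K_0$. For the same reason $M_0(\cdot)$ is continuous, since the equipotentials of $f_0$ form a continuous family of Jordan curves.

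Fix $0<\eta<t$. For large $j$ the set $\{g_j<t\}$ is connected, and it lies between the Jordan domains $\{g_0<t-\eta\}$ and $\{g_0<t+\eta\}$. Letting $j\to\infty$ and then $\eta\to0$ gives $M_j(t)\to M_0(t)$. The convergence is locally uniform because the functions are monotone and the limit is continuous.

*Step 2: a uniform error term.*

The domains of the perturbed restrictions contain a fixed neighborhood $W$ of $K_0$. A fixed test function for $(K_0,W)$ is therefore a test function for $(K_j,\mathbb C\setminus K_j')$ when $j$ is large. So there is a constant $A$ with $\Lambda_j\le A$ for $j=0$ and for all large $j$. Put $P_j(t)=t^\delta C_j(t)$. Then (6) gives
$$
0\le P_j(d^{-n}s)-P_j(s)\le As^\delta\qquad(s>0,\ n\ge0). \tag{8}
$$

*Step 3: the limit.*

By (8), the increasing limit $P(s)=\lim_nP_0(d^{-n}s)$ exists and is positive. It satisfies
$$P(d\cdot s)=P(s),\qquad 0\le P(s)-P_0(s)\le As^\delta.$$
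Applying the last inequality at $d^{-n}s$ shows that the convergence is locally uniform. So $P$ is continuous, and hence bounded away from $0$ and $\infty$.

Fix $\eta>0$. For large $j$ choose $n_j\ge0$ with $s_j=d^{n_j}\varepsilon_j\in[\eta,d\eta]$. Since $P(s_j)=P(\varepsilon_j)$,
$$
|P_j(\varepsilon_j)-P(\varepsilon_j)|\le2A(d\eta)^\delta+\max_{[\eta,d\eta]}|P_j-P_0| .
$$
Let $j\to\infty$, using Step 1, and then let $\eta\to0$. We obtain $P_j(\varepsilon_j)-P(\varepsilon_j)\to0$. This proves the theorem with $\Phi=1/P$. ∎

## 8. Sharpness, and the failure of the linear upper bound

Fix $1<k<d$ and consider
$$p_a(z)=az^k-z^d,\qquad a>0.$$
A fixed rotation conjugates this family to a monic one. The nonzero critical points are $\omega c$, where $c=(ka/d)^{1/(d-k)}$ and $\omega^{d-k}=1$. Since $p_a(\omega z)=\omega^kp_a(z)$, they all have the same escape rate $G(a)$. This rate is continuous in $a$ and tends to $\infty$ with $a$, by properness of the maximal escape rate [BH].

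Let $a_1=\min_{y>0}(y^{d-k}+y^{1-k})$, and let the minimum be attained at $y=r$. For $a=a_1$ we have $p_a(c)\le c<a^{1/(d-k)}$. So for $a$ slightly larger than $a_1$, the interval $[0,a^{1/(d-k)}]$ is mapped into itself, and $G(a)=0$. Hence the largest zero $a_0$ of $G$ satisfies $a_0>a_1$.

Since $a_0>a_1$, there is $r'<r$ such that $y^k(a_0-y^{d-k})>r$ for $r'\le y\le r$. Let $V=\{|z|<r\}$. For every $a\ge a_0$, the set $V'=V\cap p_a^{-1}(V)$ lies in $\{|z|<r'\}$. The only zero of $p_a$ in $V$ is $0$, so $V'$ is connected and $p_a:V'\to V$ is polynomial-like of degree $k$. Its only critical point is fixed, so its filled Julia set $K_a$ is connected. Moreover,
$$
\operatorname{mod}(V\setminus K_a)\ge\frac1{2\pi}\log\frac r{r'} .
$$

For $a>a_0$ all the nonzero critical points escape. So the component $K$ of $K_{p_a}$ containing $0$ has degree $k$, and $\varepsilon=G(a)$ and $m=0$. The set $K_a\subset K$ also has degree $k$, so it is completely invariant under $p_a|_{U^*}$. It therefore contains $\partial K$. Being full, it equals $K$.

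**The limit $\varepsilon\to0$.** As $a\downarrow a_0$, Theorem C applies and gives $M\sim\Phi(\varepsilon)\varepsilon^\delta$. So the order of the upper bound in (2) is attained.

The lower bound in this family can also be checked without the rest of the paper. Choose $B$ with $g\le B$ on $V$ for all $a\in[a_0,a_0+1]$. Let $V_n$ be the $n$-th preimage of $V$ under the polynomial-like map. Then $g\le Bd^{-n}$ on $V_n$. Take the least $n$ with $Bd^{-n}<\varepsilon$. Then $V_n\subset U^*$, and
$$
M\ge\operatorname{mod}(V_n\setminus K)=k^{-n}\operatorname{mod}(V\setminus K)\ge\mathrm{const}\cdot\varepsilon^\delta .
$$
Thus $M/\varepsilon\to\infty$, already for the cubics $az^2-z^3$.

**The limit $\varepsilon\to\infty$.** Since $G=\varepsilon$, the set $\{\varepsilon<g<d\varepsilon\}$ is an annulus of modulus $(d-1)\varepsilon/2\pi$. The map $U_\varepsilon\setminus K\to U_{d\varepsilon}\setminus K$ is a $k$-fold covering. So the Grötzsch inequality gives $kM\ge M+(d-1)\varepsilon/2\pi$. Together with (2),
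$$
\frac\kappa{2\pi}\,\varepsilon\le M\le\frac\kappa{2\pi}(\varepsilon+\log4)^{1-\delta}\varepsilon^\delta .
$$
The ratio of the two sides tends to $1$ as $a\to\infty$. Hence the constant $\kappa/2\pi$ is optimal.

**Consequences for [BOT].** Stretching deformations send $\varepsilon$ to $0$ while fixing $m$ and the set $G'$ of angles of rays to $K$. By (2), the upper bound in (1) fails along every stretching ray, for every value of $m$.

The bound of order $1/\varepsilon$ in [BOT, Theorem 1.6.1] fails for the same reason. The extremal distance between two rays considered there is at most $1/M$, since every closed curve around $K$ in $U^*$ crosses the sector between the rays.

The proofs of these statements rely on [BOT, Lemma 3.4.2]. That lemma asserts that $\mathcal H^\delta(G'\cap I)\le \mathrm{const}\cdot\mathfrak l(I)$ for all arcs $I$, where $\mathfrak l$ is a measure with bounded density. This cannot hold, because $G'$ has zero length and positive $\mathcal H^\delta$-measure. The computation of the dimension of $G'$ in [BOT] does not use that lemma.
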